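\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp Asymptotics for the Entropy of Random Walk Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(n)$ be the set of sites visited in $n$ steps of simple random walk on $\Z^d$. For $d=2$ we prove that the entropy of $R(n)$ is asymptotic to a constant times $n/\log^2 n$, express the constant through capacities, and obtain a complete expansion in powers of $1/\log n$. For $d=3$ the entropy exceeds its linear term by order $\sqrt n$. For every $d\ge2$ we find the limit law of the information content of $R(n)$.
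\end{abstract}

\section{Introduction}

How much information does it take to specify the set that a random walk has visited? Benjamini, Kozma, Yadin and Yehudayoff \cite{BKYY} answered this up to constant factors: the entropy of this set has order $n/\log^2n$ on $\Z^2$ and order $n$ on $\Z^d$, $d\ge3$. Here we find the planar entropy to all orders in $1/\log n$, bound the correction to linear growth in higher dimensions, and describe how the information in one sample fluctuates around the entropy.

\subsection{Main Results}

Let $S(\cdot)$ be simple random walk on $\Z^d$ started at $0$, let $R(n)=\{S(0),\dots,S(n)\}$, and let $p_n(A)=\Pr[R(n)=A]$. The \emph{information} and the \emph{entropy} of the range are
$$I(n)=-\log p_n(R(n)),\qquad H(R(n))=\E I(n).$$
Logarithms are natural.

For $d=2$, let $a(x)=\sum_{t\ge0}(\Pr[S(t)=0]-\Pr[S(t)=x])$ be the potential kernel. The \emph{capacity} of a finite nonempty set $V$ is the unique number $\capa(V)$ for which some probability vector $\mu$ on $V$ satisfies $\sum_y a(x-y)\mu(y)=\capa(V)$ for all $x\in V$. Let $Q_r=\{0,\dots,r-1\}^2$. Call $A\subseteq Q_r$ \emph{partial} if $A\ne\emptyset,Q_r$, and for such $A$ put
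\begin{equation}\label{eq:nu}
\nu_r(A)=-\sum_{B\subseteq A}(-1)^{|A\setminus B|}\capa(Q_r\setminus B).
\end{equation}
These numbers turn out to be nonnegative.

\begin{thm}\label{thm:entropy}
Let $d=2$. There are constants $\alpha_2>0,\alpha_3,\alpha_4,\dots$ such that for every $K\ge2$,
$$H(R(n))=\sum_{k=2}^K\alpha_k\frac{n}{\log^kn}+O\Big(\frac{n}{\log^{K+1}n}\Big).$$
For every $\eps>0$, as $r\to\infty$,
$$\alpha_2=\frac{\pi^2}{r^2}\sum_{A\text{ partial}}\nu_r(A)\log\frac1{\nu_r(A)}+O(r^{-1+\eps}).$$
\end{thm}

The next theorem says that, to second order, the information in the planar range is a function of its cardinality. Let $\gamma$ be the renormalized self-intersection local time of a standard planar Brownian motion $W$, formally $\iint_{0\le s<t\le1}\delta_0(W_t-W_s)\,ds\,dt$ minus its mean.

\begin{thm}\label{thm:info}
Let $d=2$ and $\eps>0$. Almost surely, and in $L^p$ for every $p<\infty$,
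\begin{equation}\label{eq:info}
I(n)-H(R(n))=\frac{2\alpha_2}{\pi\log n}\big(|R(n)|-\E|R(n)|\big)+O\Big(\frac n{\log^{4-\eps}n}\Big).
\end{equation}
Consequently $I(n)\log^2n/n\to\alpha_2$ a.s.,
$$\frac{I(n)-H(R(n))}{n/\log^3n}\Rightarrow-4\pi\alpha_2\gamma,\qquad
\limsup_{n\to\infty}\frac{I(n)-H(R(n))}{n\log\log\log n/\log^3n}=2\alpha_2\quad\text{a.s.}$$
\end{thm}

\begin{thm}\label{thm:high}
Let $d\ge3$ and $h_d=\lim H(R(n))/n$. There are $c,C>0$, depending on $d$, such that for all large $n$,
\begin{align*}
c\sqrt n\le H(R(n))-h_dn&\le C\sqrt n&&(d=3),\\
|H(R(n))-h_dn|&\le C\log^2n&&(d=4),\\
|H(R(n))-h_dn|&\le C\log n&&(d\ge5).
\end{align*}
The variance of $I(n)$ is at least $cn\log n$ for $d=3$ and at least $cn$ for $d\ge4$, and $(I(n)-H(R(n)))/\sqrt{\Var I(n)}$ converges in law to a standard Gaussian.
\end{thm}

Windisch \cite{W} extended the bounds of \cite{BKYY} for $d\ge3$ to uniformly transient graphs of bounded degree. Chen, Xie and Zhao \cite{CXZ} showed by subadditivity that $H(R(n))/n$ converges and that $I(n)/n$ has the same limit a.s. This gives $h_d$ without a rate, and in the plane their limit is zero. Okada \cite{O} proved that the mean size of the inner boundary of the planar range is asymptotic to a constant times $n/\log^2n$. The limit laws above parallel those of Jain and Pruitt \cite{JP2} and Le Gall \cite{LG} for $|R(n)|$, and that of Hamana \cite{H} for the number of sites visited a prescribed number of times.

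The main step in the plane is to replace $I(n)$, which depends on the whole range, by a sum of functions of its intersections with $r\times r$ squares. The error is $O(n\log n/r)$, so $r$ may be a power of $\log n$ (Section~\ref{sec:local}). Such sums must then be understood uniformly in the function being summed. Their mean is computed in Section~\ref{sec:mean} and their fluctuations in Section~\ref{sec:fluct}. Theorem~\ref{thm:high} is proved in Section~\ref{sec:high}, by estimating the information lost when two parts of the range are merged.

\section{Entropy and Information of the Range}

\subsection{Information}

For discrete random variables $X,Y$, let $\imath(X|Y)$ be $-\log\Pr[X=x\mid Y=y]$ evaluated at $(x,y)=(X,Y)$, and define $\imath(X)$ likewise. Thus $\imath(X,Y)=\imath(Y)+\imath(X|Y)$.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item If $\sum_xe^{-\lambda(x,y)}\le1$ for every $y$, then $\E\exp(\imath(X|Y)-\lambda(X,Y))\le1$.
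\item If $\E e^Z\le2$, $\mathcal G$ is a $\sigma$-field and $\Pr[E]>0$, then $\E[\,\E[Z|\mathcal G]\mid E]\le\log(2/\Pr[E])$.
\end{enumerate}
\end{prop}

The first clause follows by writing out the expectation, and the second by two applications of Jensen's inequality. By Kraft's inequality, the first applies when $\lambda(\cdot,y)$ is the length of a binary prefix code; see \cite[Chapter 5]{CT}.

\paragraph{Notation.}
We write $\ov Y=Y-\E Y$ and $R[s,t]=\{S(s),\dots,S(t)\}$. A subscript in $\Pr_x$ or $\E_x$ is the starting point of the walk, and $e_1,e_2$ are coordinate vectors. Constants $c,C>0$ may change from line to line and may depend on the order of a moment. Standard estimates for the transition probabilities, maximal displacement, Green function and potential kernel can be found in \cite{LL}.

We will use Kac's moment bound. Let $f\ge0$, let $T$ be a constant or a hitting time, and let $L=\sum_{t<T}f(S(t))$. If $\E_xL\le b$ for all $x$, then the Markov property gives $\E_xL^p\le p!\,b^p$, and so $\E_xe^{L/2b}\le2$. Hence the maximum of $N$ such variables has $L^p$ norm at most $Cb\log(2N)$.

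\subsection{Two Dimensions}

In this section $d=2$, $r\ge2$ and $Q=Q_r$. We quote the following facts about the size of the range. By \cite{DE,JP1},
\begin{equation}\label{eq:DE}
\E|R(n)|=\frac{\pi n}{\log n}+O\Big(\frac{n\log\log n}{\log^2n}\Big),\qquad \frac{|R(n)|}{\E|R(n)|}\to1\quad\text{a.s.}
\end{equation}
By \cite[Theorem 6.1]{LG} and \cite{BCR} respectively,
\begin{equation}\label{eq:LG}
\frac{\ov{|R(n)|}}{n/\log^2n}\Rightarrow-2\pi^2\gamma,\qquad
\limsup_{n\to\infty}\frac{\ov{|R(n)|}}{n\log\log\log n/\log^2n}=\pi\quad\text{a.s.}
\end{equation}

\subsubsection{Probability Estimates}

For $\emptyset\ne V\subseteq Q$ let $T_V=\min\{t\ge1:S(t)\in V\}$. For complex $|z|\le1$ define a matrix and a vector indexed by $V$,
$$P_z(x,y)=\E_x[z^{T_V};S(T_V)=y],\qquad\eta_z=(\Id-P_z)\one.$$
The matrix $P_1$ is symmetric and stochastic. The norm of a matrix is its largest absolute row sum. For $|z|<1$ write
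$$\delta=|1-z|,\qquad\Lambda=\log\frac8{1-z},\qquad u=\frac1{\Lambda/\pi-\capa(V)}.$$
The first lemma is a quantitative form of classical identities \cite[Chapter III]{Sp}.

\begin{lem}\label{lem:rank}
There is a probability vector $\mu$ on $V$ such that, whenever $|z|<1$, $\delta\le1/2$ and $|u|\le1$,
$$P_z=P_1-u\mu\mu^T+O(r^4\sqrt\delta),\qquad\eta_z=u\mu+O(r^4\sqrt\delta).$$
\end{lem}

\begin{proof}
Let $g_z(x)=\sum_tz^t\Pr[S(t)=x]$. The function $g_z(0)=\sum_k\binom{2k}k^2(z/4)^{2k}$ is $2/\pi$ times the complete elliptic integral of the first kind with modulus $z$, so $g_z(0)=\Lambda/\pi+O(\sqrt\delta)$. With $\varphi(\xi)=(\cos\xi_1+\cos\xi_2)/2$, Fourier inversion gives
$$g_z(0)-g_z(x)-a(x)=\int_{[-\pi,\pi]^2}\frac{1-\cos(x\cdot\xi)}{1-\varphi}\cdot\frac{(z-1)\varphi}{1-z\varphi}\,\frac{d\xi}{4\pi^2}.$$
The first factor is $O(|x|^2)$, and $|1-z\varphi|\ge c(\delta+|\xi|^2)$. So the integral is $O(|x|^2\sqrt\delta)$. The matrices $G_z=(g_z(x-y))_{x,y\in V}$ and $\mathsf a=(a(x-y))_{x,y\in V}$ therefore satisfy
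\begin{equation}\label{eq:green}
G_z=(\Lambda/\pi)\one\one^T-\mathsf a+O(r^4\sqrt\delta),\qquad\Id-P_z=G_z^{-1},
\end{equation}
the second identity being the Markov property at $T_V$.

Let $z\uparrow1$ in $(\Id-P_z)G_z=\Id$. We find that $(\Lambda/\pi)\eta_z$ tends to a nonnegative vector $\mu$ with
$$\mu\one^T=\Id+(\Id-P_1)\mathsf a.$$
Multiplying on the left by $\one^T$ shows that $\mu$ has mass $1$. Multiplying by $\mathsf a$ shows that $\mathsf a\mu\one^T$ is symmetric. Thus $\mathsf a\mu$ is constant, and equals $\capa(V)\one$.

It follows that $M=\Id-P_1+u\mu\mu^T$ is the inverse of $(\Lambda/\pi)\one\one^T-\mathsf a$. As $\|M\|\le3$, \eqref{eq:green} gives $MG_z=\Id+O(r^4\sqrt\delta)$. Multiply on the right by $\Id-P_z$, whose norm is at most $2$, to get the first estimate. Apply it to $\one$ to get the second.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\tau=\min\{t:Q\subseteq R(t)\}$. For every probability vector $f$ on $Q$, extended by zero, and every $x$,
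$$\E_x\sum_{t<\tau}f(S(t))\le C\log^2r.$$
\end{lem}

\begin{proof}
The sum equals $\max_{y\in Q}L_y$, where $L_y$ is the same sum stopped on hitting $y$. From any starting point, the mean number of visits to $w$ before hitting $y$ is at most $2a(w-y)$. So $\E_xL_y\le C\log r$ for all $x$, and Kac's bound applies.
\end{proof}

From now on $\mu$ is the vector for $V=Q$. For partial $A$ define
\begin{equation}\label{eq:nupath}
\nu(A)=\sum_{x,y\in Q}\mu(x)\mu(y)\sum_{t\ge0}\Pr_x[S(t)=y,\ R(t)\cap Q=A].
\end{equation}
By Lemma~\ref{lem:cover}, its total mass satisfies $0<\|\nu\|\le C\log^2r$.

\subsubsection{The mean of a pattern count}\label{sec:mean}

The \emph{pattern} of a finite set $A\subset\Z^2$ at $x$ is $(A-x)\cap Q$. For a function $F$ on the subsets of $Q$ with $F(\emptyset)=0$, put
$$F_x(A)=F((A-x)\cap Q),\qquad X_F(A)=\sum_{x\in\Z^2}F_x(A),\qquad X_F(n)=X_F(R(n)).$$
Call $F$ a \emph{weight} if $0\le F\le1$ and $F(\emptyset)=F(Q)=0$, and write $\nu(F)=\sum_A\nu(A)F(A)$. For a weight, adding a point to $A$ changes $X_F(A)$ by at most $r^2$.

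\begin{prop}\label{prop:mean}
We have $\nu=\nu_r$. For every weight $F$ there are real numbers $c_k(F)$, $k\ge2$, with $c_2(F)=\pi^2\nu(F)$, such that for $K\ge2$, $M\ge1$, $n\ge n_0(K,M)$ and $r\le\log^Mn$,
$$\Big|\frac{\E X_F(n)}n-\sum_{k=2}^K\frac{c_k(F)}{\log^kn}\Big|\le C_K\frac{\log^{2K+2}r}{\log^{K+1}n}.$$
The constants $n_0$ and $C_K$ do not depend on $r$ or $F$.
\end{prop}

\begin{proof}
Consider the complex vector space with basis $\{[A]:A\subsetneq Q\}$ and the $\ell^1$ norm. The product $[A][B]=[A\cup B]$, with $[Q]=0$, makes it a commutative Banach algebra with unit $1=[\emptyset]$. We view $\nu$ as the element $\sum\nu(A)[A]$, and $F$ as a linear functional of norm at most $1$.

Take $V=Q$, and let $D$ be the diagonal matrix with entries $[\{x\}]$, $x\in Q$. For $|z|\le1$ put $W_z=\sum_{k\ge0}(DP_z)^kD$. Cutting a path at its visits to $Q$ shows that
$$W_z(x,y)=\sum_{t\ge0}z^t\sum_{A\subsetneq Q}\Pr_x[S(t)=y,\ R(t)\cap Q=A]\,[A].$$
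By Lemma~\ref{lem:cover} with $f$ uniform, both series converge absolutely and $\|W_z\|\le Cr^2\log^2r$. Also $\nu=\mu^TW_1\mu$.

Now $\E X_F(n)=\sum_{v\in\Z^2}\E_vF(R(n)\cap Q)$. Cut the path at its first and last visits to $Q$, and reverse the initial part. Since $\sum_tz^t\Pr_x[T_Q>t]=\eta_z(x)/(1-z)$, we obtain
$$\Psi(z):=(1-z)^2\sum_nz^n\E X_F(n)=F(\eta_z^TW_z\eta_z).$$
In particular $|\Psi|\le Cr^C$ throughout the unit disc.

Let $\theta=C_0\log^2r$, and note that $0\le\capa(Q)\le C\log r$. If $C_0$ is large, then for $|w|\le1/\theta$ the number $u=\pi w/(1-\pi w\capa(Q))$ satisfies $|u|\le1$ and $|u|\|\nu\|\le1/2$. So
$$f(w)=u^2F\big((1+u\nu)^{-1}\nu\big)=\sum_{k\ge2}b_kw^k$$
is analytic and bounded by $1$ on that disc. Its coefficients are real, $|b_k|\le\theta^k$, and $b_2=\pi^2\nu(F)$.

Suppose that $\delta\le1/2$ and $|\Lambda|\ge\theta$, and take $w=1/\Lambda$. The resolvent identity $W_z=W_1+W_1(P_z-P_1)W_z$ and Lemma~\ref{lem:rank} give
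$$(1+u\nu)\,\mu^TW_z\mu=\nu+O(r^C\sqrt\delta).$$
Together with the estimate for $\eta_z$, this yields
\begin{equation}\label{eq:psi}
\Psi(z)=f(1/\Lambda)+O(r^C\sqrt\delta).
\end{equation}

To identify $\nu$, let $\emptyset\ne V\subseteq Q$, and let $F(A)$ indicate that $A\neq\emptyset$ and $A\cap V=\emptyset$. Cutting at the first visit to $V$ gives
$$(1-z)^2\sum_nz^n\sum_v\Pr_v[R(n)\cap V\ne\emptyset]=\one^T\eta_z,$$
where $\eta_z$ is now the vector for $V$. So by Lemma~\ref{lem:rank}, as $z\uparrow1$ with $r$ fixed,
$$\Psi(z)=\frac1{\Lambda/\pi-\capa(Q)}-\frac1{\Lambda/\pi-\capa(V)}+O(\sqrt\delta).$$
Comparing the $\Lambda^{-2}$ terms with \eqref{eq:psi}, we get $\sum_{A\cap V=\emptyset}\nu(A)=\capa(Q)-\capa(V)$. M\"obius inversion gives \eqref{eq:nu}.

Return to a general weight, and let $\mathcal E(z)=\Psi(z)-\sum_{k=2}^Kb_k\Lambda^{-k}$. We apply Cauchy's formula to $(1-z)^{-2}\mathcal E(z)$ on the circle $|z|=1-1/n$. On the arc $\delta\le n^{-1/2}$ we have $|\Lambda|\ge\frac12\log n\ge2\theta$, so
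$$|\mathcal E|\le2(2\theta/\log n)^{K+1}+Cr^Cn^{-1/4},$$
and $\int\delta^{-2}|dz|\le Cn$. On the remaining arc, $|\mathcal E|\le Cr^C+K\theta^K$ and $\int\delta^{-2}|dz|\le C\sqrt n$. So the coefficient of $z^n$ in $(1-z)^{-2}\mathcal E$ is $O(n(\theta/\log n)^{K+1})$.

Finally, by singularity analysis \cite[Theorems VI.2 and VI.3]{FS}, the coefficient of $z^n$ in $(1-z)^{-2}\Lambda^{-k}$ has an asymptotic expansion $n\sum_{j\ge k}\beta_{k,j}\log^{-j}n$ with $\beta_{k,k}=1$. Take $c_j(F)=\sum_{k=2}^jb_k\beta_{k,j}$.
\end{proof}

\subsubsection{Information as a pattern count}\label{sec:local}

The weight that we need is the length of a mixture code, in the sense of universal coding \cite[Chapter 13]{CT}.

\begin{prop}\label{prop:local}
For every $r\ge2$ there is a weight $F_r$ on $Q_r$ such that
\begin{equation}\label{eq:gibbs}
r^2\nu(F_r)=\sum_{A\text{ partial}}\nu(A)\log\frac1{\nu(A)}+O(\log^3r),
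\end{equation}
and for all $n\ge r$,
\begin{equation}\label{eq:local}
\E\exp|I(n)-X_{F_r}(n)|\le2\exp\Big(\frac{Cn\log n}r\Big).
\end{equation}
\end{prop}

\begin{proof}
A \emph{label} is a triple $(x,y,t)$ such that some $t$-step path inside $Q$ leads from $x$ to $y$. Give it mass $1/(2r^4(t+1)(t+2))$. These masses sum to at most $1/2$. For a nonempty finite list $\sigma$ of labels, let $w(\sigma)$ be the product of their masses, so that $\sum_\sigma w(\sigma)\le1$. Choose independently, for each label of $\sigma$, a uniform path in $Q$ with that label, and let $q_\sigma$ be the law of the union of these paths. For partial $A$ define
$$\phi(A)=-\log\Big[\frac13\Big(\sum_\sigma w(\sigma)q_\sigma(A)+\frac{\nu(A)}{\|\nu\|}+2^{-r^2}\Big)\Big],$$
and let $\phi(\emptyset)=\phi(Q)=0$. Then $\sum_{A\text{ partial}}e^{-\phi(A)}\le1$ and $0\le\phi\le r^2\log2+\log3\le r^2$. So $F_r=\phi/r^2$ is a weight.

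By Jensen's inequality, $\sum\nu(A)\phi(A)\ge\sum\nu(A)\log(\|\nu\|/\nu(A))$. By the definition of $\phi$, the reverse inequality holds up to $\|\nu\|\log3$. As $\|\nu\|\le C\log^2r$, this proves \eqref{eq:gibbs}.

Fix $y\in Q$ and tile $\Z^2$ by the squares $x+Q$, $x\in y+r\Z^2$. Let $\Phi_y(A)=\sum_{x\in y+r\Z^2}\phi_x(A)$. Cut $S(0),\dots,S(n)$ into maximal segments that stay in one tile, and let $N_y$ be the number of segments. Each step changes tile for a fraction $1/r$ of the shifts $y$. Therefore
\begin{equation}\label{eq:average}
r^{-2}\sum_yN_y=1+\frac nr,\qquad r^{-2}\sum_y\Phi_y(R(n))=X_{F_r}(n).
\end{equation}

We first bound $I(n)$ from above. The visited tiles form a connected set that contains the tile of $0$, and there are at most $16^k$ such sets of $k$ tiles. For each of them, the sum of $e^{-\Phi_y(A)}$ over the sets $A$ meeting exactly those tiles is at most $2^k$. Since $\sum_{k\ge1}(32/64)^k=1$ and at most $N_y$ tiles are visited, Proposition~\ref{prop:basic} gives
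\begin{equation}\label{eq:up}
\E\exp\big(I(n)-\Phi_y(R(n))-N_y\log64\big)\le1.
\end{equation}

For the lower bound, let $\Sigma$ be the ordered list of the endpoints and durations of all the segments. Given $\Sigma$, the segments are independent uniform paths in their tiles. Hence $\imath(R(n)|\Sigma)$ is the sum, over the visited tiles, of $-\log q_\sigma(A)$, where $\sigma$ is the list of labels of the tile and $A$ is its pattern. For each such tile, including when $A=Q$,
$$\phi(A)\le\log3-\log w(\sigma)-\log q_\sigma(A).$$
Each label contributes at most $C\log n$ to $-\log w(\sigma)$. So $\Phi_y(R(n))\le\imath(R(n)|\Sigma)+CN_y\log n$. Proposition~\ref{prop:basic} with $\lambda=-\log p_n$ now gives
\begin{equation}\label{eq:down}
\E\exp\big(\Phi_y(R(n))-I(n)-CN_y\log n\big)\le1.
\end{equation}
By convexity, \eqref{eq:up} and \eqref{eq:down} remain true when their exponents are averaged over $y$. With \eqref{eq:average}, this proves \eqref{eq:local}.
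\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix $K$. By Propositions~\ref{prop:mean} and~\ref{prop:local}, for large $n$ and $r\le\log^{K+3}n$,
\begin{equation}\label{eq:compare}
\frac{H(R(n))}n=\sum_{k=2}^K\frac{c_k(F_r)}{\log^kn}+O\Big(\frac{\log n}r+\frac{\log^{2K+2}r}{\log^{K+1}n}\Big).
\end{equation}
The left side does not involve $r$, and this forces the coefficients to converge. Let $r$ be large, $r\le r'\le2r$, $\rho=r^{1/(K+2)}$ and $m=\lceil e^\rho\rceil$. Use \eqref{eq:compare} for both $r$ and $r'$, at $n=m,m^2,\dots,m^{K-1}$. It shows that the polynomial
$$\sum_{k=2}^K\frac{c_k(F_r)-c_k(F_{r'})}{\log^km}\,x^k$$
is $O(\rho^{-K-1}\log^{2K+2}r)$ at $x=1,\frac12,\dots,\frac1{K-1}$. Inverting a fixed Vandermonde matrix gives the same bound for its coefficients. Summing over successive doublings of $r$, we see that $c_k(F_r)$ has a limit $\alpha_k$, and that
\begin{equation}\label{eq:rate}
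c_k(F_r)=\alpha_k+O\big(r^{-(K+1-k)/(K+2)}\log^{2K+2}r\big),\qquad2\le k\le K.
\end{equation}

Put $r=\lceil\log^{K+2}n\rceil$ in \eqref{eq:compare} and \eqref{eq:rate}. This gives the expansion, with an extra power of $\log\log n$ in the error. Using $K+1$ in place of $K$ removes that factor. Since $K$ is arbitrary, \eqref{eq:rate} also gives $\pi^2\nu(F_r)=\alpha_2+O(r^{-1+\eps})$, and the formula for $\alpha_2$ follows from \eqref{eq:gibbs}. Positivity is the bound $H(R(n))\ge cn/\log^2n$ of \cite[Theorem 1]{BKYY}.
\end{proof}

\subsubsection{Fluctuations of a pattern count}\label{sec:fluct}

Let $n$ be large, $r\le\log^7n$, and let $F$ be a weight. All estimates below are uniform in $r$ and $F$. We write $f\lesssim g$ if $f\le C(\log\log n)^Cg$. A random variable is \emph{negligible} if its $L^p$ norm is $O(n\log^{-K}n)$ for all $p$ and $K$. Let $L^*$ be the largest number of visits to one site by time $n$. By Kac's bound, $\|L^*\|_p\le C\log^2n$.

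Set
$$s=\lceil e^{(\log\log n)^2}\rceil,\qquad b=\lfloor n/s^3\rfloor,\qquad\ell=(s-1)b.$$
Thus $s$ exceeds every power of $\log n$, while $\log s\lesssim1$. The \emph{cells} are the sets $R[(t-1)b,tb]$, $1\le t\le s^3$. The \emph{pieces} are the sets $R_i=R[isb-\ell,isb]$, $1\le i\le s^2$. Each piece is made of $s-1$ cells and is preceded by an unused cell. The union $U$ of the pieces misses at most $2n/s$ points of $R(n)$. So $X_F(n)-X_F(U)$ and $|R(n)|-|U|$ are negligible.

Let $N_{k,m}(x)$ count the sequences of $k+m$ distinct indices for which the first $k$ pieces have a nonempty pattern at $x$ and the last $m$ have a partial one. Let $N_{k,m}=\sum_xN_{k,m}(x)$.

\begin{lem}\label{lem:multi}
For fixed $k,m$ with $k+m\ge1$ and every integer $p\ge1$,
$$\|N_{k,m}\|_p\lesssim\frac n{\log^{k+2m}n}.$$
\end{lem}

\begin{proof}
Let $0\le t'\le t-2$. Given the walk up to time $t'b$, the position $S((t-1)b)$ takes each value with probability at most $C/((t-t')b)$. Sum over this position, and use Proposition~\ref{prop:mean} for the indicator of the partial sets, together with \eqref{eq:DE}. The conditional probabilities that cell $t$ has a partial, respectively nonempty, pattern at a given $x$ are then
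\begin{equation}\label{eq:cell}
\lesssim\frac1{(t-t')\log^2n},\qquad\text{respectively}\qquad\lesssim\frac1{(t-t')\log n}.
\end{equation}

Let $E$ be the event that, up to time $n$, the walk stays within $\sqrt n\log\log n$ of the origin and moves at most $\sqrt b\log n$ in any time interval of length at most $2b$. Then $\Pr[E^c]\le Ce^{-c(\log\log n)^2}$. We have $N_{k,m}(x)\le(r^2L^*)^{k+m}$, and $N_{k,m}(x)\neq0$ for at most $r^2(n+1)$ points $x$. So $N_{k,m}\one_{E^c}$ is negligible.

Expand $\E[N_{k,m}^p;E]$ as a sum over $x_1,\dots,x_p$, each of norm at most $2\sqrt n\log\log n$. The tuples with two points within $2\sqrt b\log n$ of each other contribute at most $n^{p-1}b\log^Cn\le n^ps^{-3}\log^Cn$.

Consider any other tuple. A piece with a nonempty, or partial, pattern at $x_j$ contains a cell with the same property. So $\prod_jN_{k,m}(x_j)$ is at most the number of ways of choosing, for each $j$, a sequence of $k+m$ such cells from distinct pieces. On $E$, any two of the chosen cells have indices differing by at least $2$. For the same $j$ this is due to the unused cells, and for different $j$ to the distance between the points. All the indices are at least $2$. We may thus apply \eqref{eq:cell} to the cells in chronological order. Summing over the orders and over the gaps,
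$$\E\Big[\prod_jN_{k,m}(x_j);E\Big]\lesssim\frac{(\sum_{t\le s^3}1/t)^{p(k+m)}}{\log^{p(k+2m)}n}\lesssim\frac1{\log^{p(k+2m)}n}.$$
The number of tuples is $\lesssim n^p$.
\end{proof}

Let $G(A)=\frac12|A\cap\{0,e_1\}|$ for $A\subseteq Q$, so that $X_G(A)=|A|$ for every finite set $A$. Using two sites will remove the periodicity of the walk. Put
$$\beta=\frac{\E X_F(\ell)}{\E|R(\ell)|},\qquad D=F-\beta G.$$
By Proposition~\ref{prop:mean} and \eqref{eq:DE},
\begin{equation}\label{eq:beta}
\Big|\beta-\frac{\pi\nu(F)}{\log n}\Big|\lesssim\frac1{\log^2n},\qquad0\le\beta\lesssim\frac1{\log n}.
\end{equation}
In particular $|D|\le1$. The choice of $\beta$ gives $\E X_D(\ell)=0$, which is the source of the following cancellation.

\begin{lem}\label{lem:cancel}
Let $Y=\sum_{i\ne j}\sum_xG_x(R_i)D_x(R_j)$. Then $\ov Y$ is negligible.
\end{lem}

\begin{proof}
Reversing time on $[b,s^3b]$ reverses the order of the pieces, so it suffices to treat the terms with $i<j$. For fixed $j$, let $Y_j$ collect the terms with $j-s<i<j$, and $Y_j'$ those with $i\le j-s$. Since $\sum_iG_x(R_i)\le L^*$,
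$$|Y_j|+|Y_j'|\le r^2(\ell+1)L^*.$$
Hence $\sum_j(Y_j+Y_j')$ has norm at most $n\log^Cn$ in each $L^p$. By interpolation, it is enough to bound its standard deviation by $ns^{-1/2}\log^Cn$.

Let $\mathcal F_j$ be generated by the walk up to time $jsb$. Put $M_j=\E[Y_j'|\mathcal F_{j-s}]$ for $j>s$, and $M_j=0$ otherwise. In each of the sequences $(\ov{Y_j})$ and $(Y_j'-M_j)$, terms whose indices differ by at least $s$ are orthogonal. So each sequence has a sum of $L^2$ norm at most $s^{3/2}\ell\log^Cn\le ns^{-1/2}\log^Cn$.

It remains to bound $M_j$. The function $f(x)=\E D_x(R(\ell))$ satisfies
$$\sum_xf(x)=0,\qquad\sum_x|x||f(x)|\le Cr^2\ell^{3/2}.$$
Piece $j$ starts $t=(s-1)sb+b\ge s\ell$ steps after time $(j-s)sb$. The kernel $\kappa(x)=\frac12\Pr[S(t)\in\{x,x-e_1\}]$ obeys the standard bound $\|\kappa(\cdot-y)-\kappa\|_1\le C|y|/\sqrt t$, for $y$ of either parity. By the Markov property,
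$$M_j=\sum_{i\le j-s}\sum_{x\in R_i}(\kappa*f)\big(x-S((j-s)sb)\big).$$
Therefore $|M_j|\le L^*\|\kappa*f\|_1\le CL^*r^2\ell s^{-1/2}$. Sum over the $s^2$ values of $j$.
\end{proof}

\begin{prop}\label{prop:fluct}
For every $p$, we have $\|\ov{|R(n)|}\|_p\lesssim n/\log^2n$ and
$$\Big\|\ov{X_F(n)}-\frac{2\pi\nu(F)}{\log n}\ov{|R(n)|}\Big\|_p\lesssim\frac n{\log^4n}.$$
\end{prop}

\begin{proof}
The sums $\sum_i\ov{X_F(R_i)}$ and $\sum_i\ov{|R_i|}$ have $s^2$ independent terms of size at most $r^2(\ell+1)$, so they are negligible by Hoeffding's inequality. Since $0\le\sum_i|R_i|-|U|\le N_{2,0}$, the first assertion follows from Lemma~\ref{lem:multi}.

Define $\eps_x$ and $\eps_x'$ by
\begin{align*}
F_x(U)&=\sum_iF_x(R_i)-\sum_{i\ne j}G_x(R_i)F_x(R_j)+\eps_x,\\
G_x(U)&=\sum_iG_x(R_i)-\frac12\sum_{i\ne j}G_x(R_i)G_x(R_j)+\eps'_x.
\end{align*}
Suppose that $h$ pieces have a nonempty pattern at $x$, and that $v$ of these patterns are partial. Since $F(Q)=0$ and $G(Q)=1$, both errors vanish if $h\le1$, or if $h=2$ and $v\le1$. Also $\eps_x=0$ if $v=0$. In all cases $|\eps_x|\le1+vh$ and $|\eps_x'|\le Ch^2$. Thus
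$$\sum_x|\eps_x|\le C(N_{0,2}+N_{2,1}),\qquad\sum_x|\eps_x'|\le C(N_{0,2}+N_{3,0}).$$
Subtract $2\beta$ times the second identity from the first, and sum over $x$:
$$X_F(U)-2\beta|U|=\sum_i\big(X_F(R_i)-2\beta|R_i|\big)-Y+\sum_x(\eps_x-2\beta\eps_x').$$
After centering, the first two terms on the right are negligible. By Lemma~\ref{lem:multi} and \eqref{eq:beta}, the last has $L^p$ norm $\lesssim n/\log^4n$. By \eqref{eq:beta} and the first assertion, replacing $\beta$ with $\pi\nu(F)/\log n$ on the centered left side costs no more than this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
For $2^j\le n<2^{j+1}$ take $r=j^6$. By \eqref{eq:local} and the Borel--Cantelli lemma, $I(n)-X_{F_r}(n)=O(n/\log^5n)$, both a.s.\ and in every $L^p$. Let
$$Z(n)=\ov{X_{F_r}(n)}-\frac{2\alpha_2}{\pi\log n}\ov{|R(n)|}.$$
Since $\pi^2\nu(F_r)=\alpha_2+O(r^{-1/2})$, Proposition~\ref{prop:fluct} gives $\|Z(n)\|_p\lesssim n/\log^4n$. This proves \eqref{eq:info} in $L^p$.

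Inside $[2^j,2^{j+1})$, one step changes $Z$ by at most $Cj^{12}$. Choose $O(j^{17})$ times in this interval, with gaps at most $2^j/j^{17}$. Across a gap, $Z$ changes by $O(2^j/j^5)$. At each chosen time,
$$\Pr\big[|Z(n)|>n/\log^{4-\eps}n\big]\le Cj^{-\eps p/2}.$$
For large $p$ these probabilities are summable over all chosen times, so \eqref{eq:info} holds a.s. The remaining statements follow from \eqref{eq:DE}, \eqref{eq:LG} and Theorem~\ref{thm:entropy}.
\end{proof}

\subsection{Higher Dimensions}\label{sec:high}

Now let $d\ge3$. Let $\psi(n)$ be $\sqrt n$ for $d=3$, $\log^2n$ for $d=4$, and $\log n$ for $d\ge5$. As in \cite{CXZ}, we record the endpoint along with the range:
$$J[s,t]=\imath\big(R[s,t]-S(s),\,S(t)-S(s)\big),\qquad J(n)=J[0,n].$$
Then $0\le I(n)\le J(n)\le n\log(2d)$ and $\E e^{J(n)-I(n)}\le n+1$. So $\|J(n)-I(n)\|_2\le C\log n$, and it suffices to prove Theorem~\ref{thm:high} with $J$ in place of $I$. For $m\le n$, independence of the increments gives
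\begin{align*}
\Delta(m,n)&:=J[0,m]+J[m,n]-J(n)\\
&\phantom{:}=\imath\big(R[0,m],R[m,n],S(m)\mid R(n),S(n)\big)\ge0.
\end{align*}

\subsubsection{Upper bound}

The \emph{contact set} of $A$ and $B$ consists of the points within distance $1$ of both. Let $T(A,B)$ be the number of dyadic cubes, of side between $1$ and $n$, that meet it. The function $T$ is subadditive under unions in each argument. Translating both sets changes it by a factor of at most $2^d$. The next proof applies the multiscale description of \cite{BKYY} to the contact set.

\begin{lem}\label{lem:separate}
Let $A,B$ be random sets with $A\cup B=R(n)$ and $A\cap B\ne\emptyset$, and let $x,x'$ be random points of $R(n)$. There is a random variable $\zeta$ with $\E e^\zeta\le1$ such that
$$\imath(A,B,x,x'\mid R(n),S(n))\le C(T(A,B)+\log n)+\zeta.$$
\end{lem}

\begin{proof}
Specify $x,x'$ with $C\log n$ bits. With $C$ more bits, say which cubes of the largest side meet the contact set. For each cube that meets it, say which of its children do, or, for a single site, which of $A$ and $B$ contain it. This is a prefix code of length at most $C(T(A,B)+\log n)$.

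Given $R(n)$, the code determines $A$ and $B$. Indeed, if a point of $A$ is outside the contact set, then it and all its neighbors in $R(n)$ lie in $A\setminus B$. The same holds with $A,B$ exchanged. So membership is constant along a path in $R(n)$ stopped on reaching the contact set. Such a path exists from every point, as $R(n)$ is connected. Apply Proposition~\ref{prop:basic}.
\end{proof}

For a power of two $\rho\le n$ and $i\in\Z^d$, let $q_{\rho,i}$ be the set of sites within distance $1$ of the dyadic cube $\rho(i+[0,1)^d)\cap\Z^d$. A walk of at most $k$ steps started in $q_{\rho,i'}$ visits $q_{\rho,i}$ with probability at most $g_k(i-i')$, where
$$g_k(i)=g(i)\exp\big(-c\rho^2(|i|-C)_+^2/k\big),\qquad g(i)=C(1+|i|)^{2-d}.$$
This is because the walk must first travel half the distance, and then hit the cube. Define
$$\Theta(A)=\sum_\rho\sum_ig(i)\one_{\{A\cap q_{\rho,i}\ne\emptyset\}}.$$
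For deterministic $A$ and any $k$, we then have
\begin{equation}\label{eq:theta}
\E T(A,R(k))\le\Theta(A).
\end{equation}

\begin{lem}\label{lem:defect}
For $m\le n$ and every $p$, $\|\Delta(m,n)\|_p\le C\psi(n)$. If $d=3$ and $\log^2n\le k\le n$, then $\E\exp(c\,\Theta(R(k))/\sqrt k)\le2$.
\end{lem}

\begin{proof}
Fix $\rho$ and put $B_k=\sum_ig(i)g_k(i)$. For $k\le n$, this is at most $C(1+\sqrt k/\rho)$ if $d=3$, $C\log n$ if $d=4$, and $C$ if $d\ge5$. By the strong Markov property, $R(k)$ meets all of $q_{\rho,i_1},\dots,q_{\rho,i_p}$ with probability at most
\begin{equation}\label{eq:order}
\sum_\sigma\prod_{l=1}^pg_k(i_{\sigma(l)}-i_{\sigma(l-1)}),
\end{equation}
where $\sigma$ runs over permutations and $i_{\sigma(0)}=0$.

Square \eqref{eq:order}, use Cauchy--Schwarz, and sum over $i_1,\dots,i_p$. This shows that the number of sets $q_{\rho,i}$ met by both of two independent walks of at most $n$ steps has $p$-th moment at most $(p!)^2B_n^p$. Seen from $S(m)$, the sets $R[0,m]$ and $R[m,n]$ are the ranges of two such walks. Summing over $\rho$ and using Lemma~\ref{lem:separate} gives the first claim.

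Since $g$ and $g_k$ are radially nonincreasing, $\sum_ig(i)g_k(i-i')\le2B_k$ for all $i'$. So by \eqref{eq:order}, the part of $\Theta(R(k))$ at scale $\rho$ has $p$-th moment at most $p!(2B_k)^p$. For $d=3$ this gives $\|\Theta(R(k))\|_p\le Cp(\sqrt k+\log n)$ with $C$ independent of $p$, which proves the second claim.
\end{proof}

Write $v(n)=\|\ov{J(n)}\|_2$. For a fixed integer $q$ and $m=\lfloor n/q\rfloor$, applying Lemma~\ref{lem:defect} $q$ times gives
\begin{equation}\label{eq:split}
\Big\|\ov{J(n)}-\sum_{i=1}^q\ov{J[(i-1)m,im]}\Big\|_4\le C_q\psi(n).
\end{equation}
The summands are i.i.d. In particular $v(n)\le Cn/\sqrt q+C_q\psi(n)$, so $v(n)=o(n)$.

\subsubsection{Lower bounds}

We start with a version, for two walks, of the bit extraction in \cite[Section 3.1]{BKYY}.

\begin{lem}\label{lem:switch}
Let $d=3$. There are $c,C>0$ with the following property. For $0<\eps\le1/2$ and $k\ge k_0(\eps)$ there is an event $E$, determined by the first $2k$ steps, on which $|S(k)|\le\sqrt k$ and $|S(2k)-S(k)|\le\sqrt k$, and such that
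$$\Pr[E]\ge e^{-C/\eps^2},\qquad\E[\Delta(k,2k)\mid E]\ge c\eps^{-3}\sqrt k.$$
\end{lem}

\begin{proof}
Tile $\Z^3$ by the cubes $x+\{-1,0,1\}^3$, $x\in3\Z^3$. Let $E$ be the event that the two independent walks $(S(k\pm t)-S(k))_{0\le t\le k}$ visit only cubes with $|x|\le\eps\sqrt k$. The bound on $\Pr[E]$ is the usual confinement estimate. Given $E$, the two walks are still i.i.d.

Say that a walk has a \emph{spike} of sign $\pm$ at $x$ if it is in the cube of $x$ at exactly five times, these times are consecutive, and its positions are
$$x-e_1,\quad x,\quad x\pm e_2,\quad x,\quad x+e_1.$$
With probability tending to $1$, a $k$-step walk has at least $ck$ spikes. To see this, take a two-sided walk with a uniform starting point modulo $3$. Its reduction modulo $3$ is stationary and ergodic, and determines its steps. By transience, a spike begins at time $0$ with positive probability, so the ergodic theorem applies.

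Given $E$, let $s_x$ be the probability that the first walk has a spike of sign $+$ at $x$. It is the same for sign $-$. For large $k$ we have $\sum_xs_x\ge ck$, and at most $C\eps^3k^{3/2}$ terms are nonzero. Call $x$ a \emph{switch} if the two walks have spikes of opposite signs there. By Cauchy--Schwarz, the conditional mean of the number of switches is
$$2\sum_xs_x^2\ge c\eps^{-3}\sqrt k.$$

Exchanging the two signs at a switch preserves $E$, $R(2k)$, $S(2k)$ and the set of switches. A path with $j$ switches thus lies in an orbit of $2^j$ equally likely paths, with distinct sets $R(k)$. The values of $e^{-\Delta(k,2k)}$ on the orbit sum to at most $1$. By Jensen's inequality, the average of $\Delta(k,2k)$ on the orbit is at least $j\log2$.
\end{proof}

\begin{lem}\label{lem:var3}
If $d=3$, then $v(n)^2\ge cn\log n$ for large $n$.
\end{lem}

\begin{proof}
Let $B=[m,m+2k]\subseteq[0,n]$ be a dyadic time interval with $k\ge\sqrt n$. Let $\omega_1,\omega_2$ be the sequences of steps in its two halves, and $z_1,z_2$ their sums. Write $\E^B$, $\E^1$ and $\E^2$ for conditional expectation given $(\omega_1,\omega_2)$, $(\omega_1,z_2)$ and $(z_1,\omega_2)$ respectively. Then
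$$\Pi_B=\E^B-\E^1-\E^2+\E[\,\cdot\,|z_1,z_2]$$
is an orthogonal projection. Its image consists of functions of $(\omega_1,\omega_2)$ that have mean zero given either half. Distinct dyadic intervals have no step in common, or one lies in a half of the other. So the images are orthogonal, and $v(n)^2\ge\sum_B\|\Pi_BJ(n)\|_2^2$. There are order $\log n$ values of $k$, with $\lfloor n/2k\rfloor$ intervals each. It therefore suffices to show that $\|\Pi_BJ(n)\|_2^2\ge ck$.

Let $A_1,A_2$ be the ranges of the two halves of $B$, and put
$$A=R[0,m]\cup R[m+2k,n],\qquad\mathcal O=(A,S(m),S(m+2k),S(n)).$$
Given $z=z_1+z_2$, the variable $\mathcal O$ is independent of $(\omega_1,\omega_2)$. Computing $\imath(\mathcal O,A_1\cup A_2)$ in two ways gives
$$J(n)=\imath(\mathcal O|z)+J[m,m+k]+J[m+k,m+2k]-\Delta-\Delta'.$$
Here $\Delta$ is $\Delta(k,2k)$ for the walk during $B$, and $\Delta'=\imath(\mathcal O,A_1\cup A_2\mid R(n),S(n))\ge0$. Since $\E^B\imath(\mathcal O|z)$ depends only on $z$, the projection $\Pi_B$ kills the first three terms. Hence
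\begin{equation}\label{eq:proj}
-\Pi_BJ(n)\ge\Delta-\E^1[\Delta+\Delta']-\E^2[\Delta+\Delta'].
\end{equation}
By Lemma~\ref{lem:separate}, there are $\zeta,\zeta'$ with $\E e^\zeta,\E e^{\zeta'}\le1$ and
$$\Delta+\Delta'\le C\big(T(A_1,A_2)+T(A,A_1\cup A_2)+\log n\big)+\zeta+\zeta'.$$

Let $\Xi$ be the sum of $\Theta((A_1\cup A_2)-S(t))$ over $t\in\{m,m+k,m+2k\}$. By Lemma~\ref{lem:defect}, subadditivity of $\Theta$ and H\"older's inequality, $\E e^{c\Xi/\sqrt k}\le2$. Applying \eqref{eq:theta} to the walks before and after $B$ gives $\E^BT(A,A_1\cup A_2)\le C\Xi$.

Now condition on $(\omega_1,z_2)$, with $|z_2|\le\sqrt k$. By the local limit theorem, the first $k/2$ steps of $\omega_2$ have bounded density with respect to free steps, and so do the last $k/2$. Apply \eqref{eq:theta} to the former, read from $S(m+k)$, and to the latter, read backwards from $S(m+2k)$. This gives $\E^1T(A_1,A_2)\le C\E^1\Xi$. The same argument applies to $\E^2$ when $|z_1|\le\sqrt k$.

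Let $E$ be the event of Lemma~\ref{lem:switch} for the walk during $B$. We have shown that on $E$,
$$\E^i[\Delta+\Delta']\le\E^i[C\Xi+C\log n+\zeta+\zeta'],\qquad i=1,2.$$
By \eqref{eq:proj} and the second clause of Proposition~\ref{prop:basic},
$$\E[-\Pi_BJ(n)\mid E]\ge(c\eps^{-3}-C\eps^{-2})\sqrt k,$$
with $c,C$ independent of $\eps$. Fix $\eps$ so small that the right side is at least $\sqrt k$. Then $\|\Pi_BJ(n)\|_2^2\ge k\Pr[E]\ge ck$.
\end{proof}

For $d\ge4$ we use backtracking steps, an idea of Asselah and Schapira \cite{AS}.

\begin{lem}\label{lem:var4}
If $d\ge4$, then $v(n)^2\ge cn$ for large $n$.
\end{lem}

\begin{proof}
Observe the Markov chain $(R(t),S(t),S(t-1))$ at the positive times with the parity of $n$. It stays in place with probability at least $(2d)^{-2}$, so it is another chain run for a binomial number of steps. Comparing binomial laws, we find $c_0>0$ such that, with $n'=n+2\lfloor c_0\sqrt n\rfloor$, the laws $P$ of $(R(n),S(n))$ and $P'$ of $(R(n'),S(n'))$ are within $1/10$ in total variation.

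By Chebyshev's inequality, the set of states $y$ at which both
$$-\log P(y)\le\E J(n)+10v(n)\quad\text{and}\quad-\log P'(y)\ge\E J(n')-10v(n')$$
has $P'$-measure at least $0.88$. Its $P$-measure is at most $1$, so
$$\E J(n')-\E J(n)\le10v(n)+10v(n')+1.$$
By Lemma~\ref{lem:defect}, the left side is at least $\E J(n'-n)-C\psi(n)$, which exceeds $c\sqrt n$ by the linear lower bound of \cite[Theorem 1]{BKYY}. The same lemma gives $v(n')\le v(n)+v(n'-n)+C\psi(n)=v(n)+o(\sqrt n)$. Hence $v(n)\ge c\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Since $\Delta\ge0$, the sequence $\E J(n)$ is subadditive, and $\E J(n)/n\to h_d$. Telescoping,
$$\E J(n)-h_dn=\sum_{j\ge0}2^{-j-1}\E\Delta(2^jn,2^{j+1}n).$$
By Lemma~\ref{lem:defect}, the sum lies between $0$ and $C\psi(n)$. For $d=3$ its first term is at least $c\sqrt n$, by Lemma~\ref{lem:switch} with $\eps=1/2$. This proves the entropy estimates. The variance bounds are Lemmas~\ref{lem:var3} and~\ref{lem:var4}.

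The central limit theorem follows by the splitting method used for $|R(n)|$ in \cite{JP2,LG}. The variance bounds give $\psi(n)=o(v(n))$. So by \eqref{eq:split}, $v(n)\sim\sqrt q\,v(\lfloor n/q\rfloor)$ for each fixed $q$. With $q=2$, the ratio $\kappa(n)=\|\ov{J(n)}\|_4/v(n)$ satisfies
$$\kappa(n)\le(1+o(1))\Big(\frac{\kappa(\lfloor n/2\rfloor)^4+3}2\Big)^{1/4}+o(1),$$
and is therefore bounded. By the Berry--Esseen theorem, the normalized sum in \eqref{eq:split} is within $C/\sqrt q$ of a standard Gaussian in Kolmogorov distance. Let $n\to\infty$ and then $q\to\infty$.
\end{proof}

\section{Concluding Remarks and Further Problems}

\subsection{Other Local Statistics}

Propositions~\ref{prop:mean} and~\ref{prop:fluct} hold for every weight. For example, the size of the inner boundary of the planar range is $X_F(n)$ for a weight on $Q_3$. So the constant whose existence is proved in \cite{O} equals $\pi^2\nu_3(F)$, a finite combination of capacities. After centering and division by $n/\log^3n$, the boundary size converges in law to $-4\pi^3\nu_3(F)\gamma$.

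Capacities also give the vacancy probabilities of the two-dimensional random interlacements of Comets, Popov and Vachkovskaia \cite{CPV}. Informally, $\nu$ describes the trace of one bi-infinite trajectory, and $\alpha_2/\pi^2$ is the entropy of that trace per site.

\subsection{Open Questions}

The arguments above leave the following undecided.

\begin{itemize}
\item Theorem~\ref{thm:entropy} gives $\alpha_2$ as a limit of explicit finite sums. Does it have a closed form?

\item For $d=3$, do $(H(R(n))-h_3n)/\sqrt n$ and $\Var I(n)/(n\log n)$ converge to finite limits?

\item For $d\ge4$ we have only an upper bound on $|H(R(n))-h_dn|$. Is the true order $\log n$?
\end{itemize}

\end{document}
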